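# Dynamical creation of a permanent supersolid in asymmetric mixtures of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an exact supersolid in a one-dimensional mixture of mass-imbalanced bosons with only on-site interactions. In the thermodynamic limit, both species have long-range crystalline order and a nonzero condensate fraction. The state is stationary for every mass ratio and every strength of the attraction. It can be created from the trimer crystal of Keilmann, Cirac and Roscilde in a time linear in the chain length, which is the optimal scaling. It also grows from any initial state when a single unit cell is monitored. The construction requires up to two atoms of each species per site and an occupation-selective attraction. For hard-core bosons on a chain, we prove that no crystal is stationary for all mass ratios.

---

A supersolid keeps its phase coherence while its density breaks translation symmetry [1]. In quantum gases this has been achieved with cavity fields, spin-orbit coupling and dipolar forces, all of which supply a length scale for the crystal [2]. Keilmann, Cirac and Roscilde (KCR) proposed that on-site interactions suffice out of equilibrium [3]. They simulated the release of a crystal of trimers, made of light and heavy hard-core bosons, on up to 28 sites. They found a transient state with solid order and quasi-condensation, and left open its fate in large systems at long times. Later quench schemes use infinite-range interactions, again obtaining quasi-condensation [4], or mixtures of dipolar bosons and fermions [5].

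Permanent coherence in one dimension is known from a different line of work, on exact excited eigenstates. Examples are η-paired states [6], spin helices [7], the scars of the spin-1 XY chain [8], and the pair condensate of bosons with a three-body constraint [9]. These condensates have uniform density.

Here we obtain both orders together, exactly and for all times. We keep the geometry, the fillings and the initial state of KCR, and modify the on-site interaction and the preparation. The quasi-condensates then become true condensates, and the transient becomes an eigenstate. To our knowledge, this is the first exact example of a translation-invariant chain with on-site interactions in which two species are both permanently condensed and crystalline.

We consider two species $\sigma=\uparrow,\downarrow$ on a ring of $L$ sites, with $L$ divisible by 4 and $\hbar=1$:

$$
\mathcal H=-\sum_\sigma J_\sigma K_\sigma-U\sum_j\Pi_j,\qquad
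K_\sigma=\sum_j\big(b^\dagger_{j\sigma}b_{j+1,\sigma}+{\rm h.c.}\big). \tag{1}
$$

A site holds at most $M$ atoms of each species, so $b=\sum_{n=1}^M\sqrt n\,|n-1\rangle\langle n|$. The operator $\Pi_j$ projects on $n_{j\uparrow}=n_{j\downarrow}=1$, and $U$ is the binding energy of this dimer. We take $J_\uparrow\ge J_\downarrow>0$. For $M=1$ one has $\Pi_j=n_{j\uparrow}n_{j\downarrow}$, and (1) is the KCR Hamiltonian. Our supersolid appears at $M=2$.

The trimer crystal, for $L$ divisible by 12, is

$$
|\Psi_0\rangle=\prod_{p=1}^{L/3}\tfrac1{\sqrt2}\,
b^\dagger_{3p-1,\downarrow}b^\dagger_{3p,\downarrow}
\big(b^\dagger_{3p-1,\uparrow}+b^\dagger_{3p,\uparrow}\big)|{\rm vac}\rangle. \tag{2}
$$

Its fillings $\nu_\sigma=N_\sigma/L$ are $\nu_\uparrow=1/3$ and $\nu_\downarrow=2/3$. We measure condensation by the largest eigenvalue $\lambda_\sigma$ of the one-body density matrix $\langle b^\dagger_{j\sigma}b_{l\sigma}\rangle$. Solid order means that

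$$
S_\sigma(q)=\frac1L\sum_{j,l}e^{iq(j-l)}\langle n_{j\sigma}n_{l\sigma}\rangle
$$

grows linearly with $L$ at some $q\neq0$.

Two obstructions guide the construction (Supplementary Material, Sec. A). The first is a standard consequence of the Lieb–Robinson bound [10]. Start from (2) or a Fock state, and evolve with hoppings bounded by $J$ and arbitrary number-conserving on-site terms. Then

$$
\lambda_\sigma(t)\le C(1+Jt), \tag{3}
$$

with $C$ independent of $L$. The algebraic growth of the momentum peak that KCR observed at fixed time must therefore saturate in longer chains.

The second concerns hard-core bosons. If $M=1$ and a state is stationary for two values of $J_\sigma$, the other parameters being fixed, then

$$
S_\sigma(q)\le2\quad\text{for every lattice momentum }q\ne0. \tag{4}
$$

A crystal that is stationary for all mass ratios thus needs $M\ge2$.

We now set $M=2$. The operator $b+b^\dagger$ has the simple eigenvalues $0$ and $\pm\sqrt3$. Its eigenvectors for $\sqrt3$ and $0$ are

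$$
|u\rangle=|0\rangle+\sqrt3\,|1\rangle+\sqrt2\,|2\rangle,\qquad
|v\rangle=|0\rangle-\tfrac1{\sqrt2}|2\rangle.
$$

Assign $u$ to the even sites and $v$ to the odd sites for species $\uparrow$, and the reverse for species $\downarrow$. Call the assigned vector $|\chi_{j\sigma}\rangle$ and its eigenvalue $m_{j\sigma}$. For $x_\sigma>0$, define the normalized product state

$$
|\Psi\rangle=\bigotimes_{j,\sigma}|\psi_{j\sigma}\rangle,\qquad
|\psi_{j\sigma}\rangle\propto w_{j\sigma}^{\,n_{j\sigma}}|\chi_{j\sigma}\rangle,\qquad
w_{j\sigma}=i^j\sqrt{x_\sigma}. \tag{5}
$$

Let $|\Phi\rangle$ be its normalized component with particle numbers $N_\uparrow,N_\downarrow$. This component does not depend on the $x_\sigma$. We prove three results.

**Firstly, $\Phi$ is a permanent supersolid.** *For all $J_\uparrow,J_\downarrow,U$, one has $\mathcal H\Psi=\mathcal H\Phi=0$. Fix fillings $\nu_\sigma\in(0,2)$, and let $x=x_\sigma$ be the unique positive solution of*

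$$
2\nu_\sigma=\rho_u+\rho_v,\qquad
\rho_u=\frac{x}{1+x}+\frac{2x}{1+2x},\qquad
\rho_v=\frac{2x^2}{2+x^2}. \tag{6}
$$

*Then, in both states, as $L\to\infty$,*

$$
\frac{\lambda_\sigma}{N_\sigma}\to\frac{3x}{2\nu_\sigma(1+x)^2},\qquad
\frac{S_\sigma(\pi)}L\to\frac{(\rho_u-\rho_v)^2}{4}. \tag{7}
$$

The condensate fraction is always positive. The difference of the sublattice densities is

$$
\rho_u-\rho_v=\frac{3x(2+2x-x^2)}{(1+x)(1+2x)(2+x^2)},
$$

and vanishes only at the irrational filling $\nu_\sigma=1+1/\sqrt3$. Both orders therefore coexist at every commensurate filling in $(0,2)$. At the KCR fillings, (6) and (7) give:

| Species | $\nu_\sigma$ | $\rho_u$ | $\rho_v$ | Condensate fraction |
|---|---|---|---|---|
| light | 1/3 | 0.59 | 0.08 | 0.78 |
| heavy | 2/3 | 0.97 | 0.36 | 0.54 |

**Secondly, $\Phi$ can be created in optimal time.** *Set $U=0$ during the preparation. For each species, allow control of the hopping on each bond within $[0,J_\downarrow]$, and of the energies of the levels $n=1,2$ on each site within $[-J_\downarrow,J_\downarrow]$. Then the trimer crystal, or any Fock state, can be taken exactly to the state $\Phi$ with the same particle numbers in a time*

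$$
\tau\le C'L/J_\downarrow, \tag{8}
$$

*where $C'$ is an absolute constant.*

At time $\tau$ the controls are replaced by the uniform Hamiltonian (1), and the state stays unchanged from then on. The preparation uses no measurement, particle reservoir or initial long-range coherence. By (3), a nonzero condensate fraction takes a time at least proportional to $L$, so (8) is optimal up to the constant. Our protocol (Secs. C and D) adapts the recursive circuits for Dicke states [11].

**Thirdly, the supersolid can grow from a single unit cell.** Let $P$ project sites 1 and 2 on their state in (5), and let $Q=1-P$. At rate $\gamma>0$, test whether this cell is in that state, and randomize it if it is not. The cell has 81 states, so

$$
\dot\varrho=-i[\mathcal H,\varrho]
+\gamma\Big(P\varrho P+\frac{\mathbb 1}{81}\otimes{\rm Tr}_{12}(Q\varrho Q)-\varrho\Big). \tag{9}
$$

*For every finite $L$, all $J_\sigma>0$, every $U$ and every initial state, $\varrho(t)\to|\Psi\rangle\langle\Psi|$.*

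This scheme is time-independent, and only the uniform Hamiltonian acts on the other $L-2$ sites. The monitored cell exchanges particles with its surroundings, and we give no bound on the convergence time. The proof (Sec. E) builds on the ideas of locally induced relaxation and dark-state preparation [12].

The reason for stationarity is a cancellation between neighboring bonds. For one species, define

$$
X_j=w_j^{-1}b_j+w_jb_j^\dagger,\qquad
Y_j=i\big(w_jb_j^\dagger-w_j^{-1}b_j\big).
$$

Since $X_j=w_j^{n_j}(b_j+b_j^\dagger)w_j^{-n_j}$, we have $X_j\psi_j=m_j\psi_j$. On every bond of the ring $w_{j+1}/w_j=i$, and expanding the products gives

$$
b_j^\dagger b_{j+1}+{\rm h.c.}=\tfrac12\big(Y_jX_{j+1}-X_jY_{j+1}\big). \tag{10}
$$

Because $m_j$ has period two,

$$
K_\sigma\Psi=\tfrac12\sum_j\big(m_{j+1,\sigma}-m_{j-1,\sigma}\big)Y_{j\sigma}\Psi=0. \tag{11}
$$

On every site one species is built from $v$, which has no component with $n=1$. Hence $\Pi_j\Psi=0$ and $\mathcal H\Psi=0$. Since $\mathcal H$ conserves both particle numbers, $\mathcal H\Phi=0$ as well. The limits (7) are derived in Sec. B.

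Cancellation between bonds also underlies the helices [7], and general criteria for factorized eigenstates are given in Ref. [13]. Placing $v$ on every site recovers the uniform pair condensate of Refs. [8, 9]. The new point is that (11) relates only sites of the same sublattice. The two sublattices can then carry different eigenvectors, with different densities. Each condensate is a standing wave of momenta $\pm\pi/2$, whose nodes are occupied by pairs. A mean-field relative, with two interlaced standing waves, was found for $p$-band mixtures [14].

The supersolid is not an equilibrium state of (1). At any nonzero temperature, the infinite chain has exponentially decaying correlations [15]. Nor is zero the ground-state energy. To see this, take a uniform product state at the same mean densities, with positive amplitudes on all site states except $|1,1\rangle$. Its interaction energy vanishes, and its kinetic energy is negative and extensive. Thus $\Phi$ is a highly excited state that fails to thermalize even in the thermodynamic limit. This is the behavior KCR asked about, although whether their own quench at $M=1$ thermalizes remains open.

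An experiment would need more control than the KCR proposal. The constraint $M=2$ can be produced by strong three-body loss [16], and the intraspecies two-body interactions must be tuned to zero. At $U=0$ the Hamiltonian needs nothing else. For $U\neq0$, the term $\Pi_j$ differs from the contact interaction $n_{j\uparrow}n_{j\downarrow}$ on sites with three or four atoms. It calls for occupation-selective level shifts, of the kind proposed in Ref. [17]. As with other exact scars, permanence holds for the tuned Hamiltonian. Under a local perturbation of strength $\epsilon$, the known general lower bound on the lifetime of local order in one dimension scales as $\epsilon^{-1/2}$ [18]. The signatures are time-of-flight peaks at $k=\pm\pi/2$ and a Bragg peak at $q=\pi$, all of height proportional to $L$.

## Supplementary Material

We first prove the bounds (3) and (4) and compute the correlations. We then establish the two creation schemes and give two extensions.

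### A. Limits on coherence and on hard-core crystals

We use the Lieb–Robinson bound in the following form [10]. Consider a chain with nearest-neighbor terms of norm at most a constant times $J$ and with arbitrary on-site terms, all possibly time-dependent. A single-site operator of unit norm, evolved for a time $t$, differs by at most $c_1e^{c_2Jt-r}$ from an operator supported within distance $r$ of its site. The constants do not depend on $L$ or on the on-site terms.

The initial state factorizes over cells of at most three sites. It has definite particle numbers, so $\langle b_j(t)\rangle=0$. For sites $j,l$ at distance $s\ge4$, choose $r=\lfloor s/2\rfloor-2$. The two approximating operators then touch no common cell, and their expectations factorize. Therefore

$$
|\langle b_j^\dagger b_l\rangle_t|\le\min\{M,\;c_3e^{c_2Jt-s/2}\}.
$$

The largest eigenvalue is at most the largest absolute row sum, which gives (3).

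For (4), note that a density matrix stationary for two values of $J_\sigma$ commutes with $K_\sigma$. We may work at fixed $N_\sigma$. The Jordan–Wigner transformation gives

$$
K_\sigma=\sum_k2\cos k\;c_k^\dagger c_k,\qquad
\sum_je^{iqj}n_j=\sum_kc^\dagger_{k+q}c_k=\sum_\omega A_\omega.
$$

Here $A_\omega$ collects the terms with $-4\sin(q/2)\sin(k+q/2)=\omega$, so that $[K_\sigma,A_\omega]=\omega A_\omega$. Stationarity gives $\langle A_\omega^\dagger A_{\omega'}\rangle=0$ for $\omega\ne\omega'$. For $q\ne0$, each $A_\omega$ contains at most two of the $L$ terms, each of norm at most one. Hence

$$
LS_\sigma(q)\le\sum_\omega\|A_\omega\|^2\le2L.
$$

### B. Correlations at fixed particle number

Both $\Psi$ and $\Phi$ factorize between the species, so we treat one species. In $\Psi$ the occupations are independent. The probabilities of $n=0,1,2$ are

$$
\frac{(1,\,3x,\,2x^2)}{(1+x)(1+2x)}\ \text{ on $u$ sites},\qquad
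\frac{(2,\,0,\,x^2)}{2+x^2}\ \text{ on $v$ sites}.
$$

The means are $\rho_u$ and $\rho_v$. Both increase strictly from 0 to 2, so (6) has a unique solution. The amplitude $\varphi_j=\langle b_j\rangle_\Psi$ vanishes on $v$ sites. On $u$ sites it is

$$
\varphi_j=\frac{w_j(\sqrt3+2\sqrt3\,x)}{(1+x)(1+2x)}=i^j\frac{\sqrt{3x}}{1+x}.
$$

Let $O$ be a number-conserving operator on two sites $j\ne l$, and let $P_k$ project on $n_j+n_l=k$. Let $\mathcal N$ be the total occupation in $\Psi$, and let $\mathcal N'$ omit these two sites. Then

$$
\langle O\rangle_\Phi=\sum_{k=0}^4\langle OP_k\rangle_\Psi\,
\frac{\Pr(\mathcal N'=N-k)}{\Pr(\mathcal N=N)}. \tag{12}
$$

The occupation of a two-site cell takes each of the values $0,\dots,4$ with positive probability. Let $s^2$ be its variance. By the local limit theorem [19], a sum over $p$ independent cells takes any integer value within a bounded distance of its mean with probability $(2\pi ps^2)^{-1/2}(1+o(1))$.

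Now $\mathcal N$ is a sum over $L/2$ cells and has mean $N$. After regrouping sites, $\mathcal N'$ is a sum over $L/2-2$ cells and two further sites. Each ratio in (12) thus tends to 1. The convergence is uniform, since the ratio depends on $j,l$ only through their sublattices. Uniformly in $j\neq l$,

$$
\langle b_j^\dagger b_l\rangle_\Phi=\bar\varphi_j\varphi_l+o(1),\qquad
\langle n_jn_l\rangle_\Phi=\langle n_j\rangle_\Psi\langle n_l\rangle_\Psi+o(1).
$$

In $\Psi$ these relations hold without error terms. The diagonal entries are bounded, so the one-body density matrix differs by $o(L)$ in norm from a matrix of rank one. Its largest eigenvalue is therefore

$$
\sum_j|\varphi_j|^2+o(L)=\frac{3xL}{2(1+x)^2}+o(L).
$$

Summing the density correlations with the sign $(-1)^{j-l}$ gives the second limit in (7).

### C. Few-site gates from hopping and on-site energies

Consider one species on a window of two to four consecutive sites. We show that *every number-conserving unitary with determinant one in each number sector can be realized exactly within a time $c/J_\downarrow$*, where $c$ is an absolute constant.

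Let $\mathfrak g$ be the complex Lie algebra generated by the controls. It is closed under taking adjoints. The hopping on bond $(j,j+1)$ is a combination, with nonzero coefficients, of

$$
E_j^{ab}=|a+1,b\rangle\langle a,b+1|,\qquad a,b\in\{0,1\},
$$

and their adjoints. Under commutation with a generic sum of on-site energies, these eight operators have distinct eigenvalues. Each of them therefore lies in $\mathfrak g$. With $p_j^n$ the projector on $n_j=n$, so does

$$
D_j^{ab}=[E_j^{ab},E_j^{ab\dagger}]=p_j^{a+1}p_{j+1}^b-p_j^ap_{j+1}^{b+1}.
$$

The commutator $[D_{j+1}^{a'b'},E_j^{ab}]$ equals $E_j^{ab}$ times an operator on site $j+2$. That operator is

- $-(p^{b'}+p^{b'+1})$ if $a'=b$;
- $p^{b'+1}$ if $(a',b)=(1,0)$;
- $p^{b'}$ if $(a',b)=(0,1)$.

For either value of $b$, these span $p^0,p^1,p^2$. Hence $E_j^{ab}p^n_{j+2}\in\mathfrak g$ for all $a,b,n$.

The same computation applies when $D_{j+1}$ carries a projector on sites further to the right. By induction, $\mathfrak g$ contains $E_j^{ab}$ times the projector on any configuration to the right of the bond. The mirror-image commutators then attach the projector on any configuration to the left.

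Thus $\mathfrak g$ contains every matrix unit between two configurations that differ by one hop. Hops connect all configurations with the same particle number, so $\mathfrak g$ contains all traceless matrices in each sector. The real Lie algebra generated by $i$ times the controls consequently contains the Lie algebra of the group $G=\prod_N SU(d_N)$, where $d_N$ is the dimension of sector $N$.

Every element of the connected group with a given generated Lie algebra is a finite product of exponentials of the generators [20]. Both signs of the hopping are available, by conjugation with the on-site phase $(-1)^{n_j}$. So all of $G$ is reachable.

For the uniform time bound, let $G_p\subset G$ consist of the products of at most $p$ such exponentials, each with time parameter at most $p/J_\downarrow$ in absolute value. These sets are compact and cover $G$. By Baire's theorem, one of them has an interior point. Finitely many of its translates cover the compact group $G$, which proves the claim.

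The swap of two neighboring sites is also available. Its product with $(-1)^{n_j}$ has determinant one in each sector.

### D. Creation in linear time

The two species are treated independently and simultaneously. One layer of two-site gates localizes the light atom of each trimer, which turns (2) into a Fock state.

Write $|k\rangle_\ell=|2\cdots2\,r\,0\cdots0\rangle$, with $r\in\{0,1\}$, for $k$ atoms packed to the left on $\ell$ sites. Any known Fock state can be brought to $|N\rangle_L$ in three steps. Sort the occupations, using at most $L$ layers of neighbor swaps [21]. Merge adjacent singly occupied sites in pairs, $|1,1\rangle\to|2,0\rangle$, in one layer. Then sort again.

The phases of the amplitudes in (5) can be imprinted by on-site energies in one final layer. We may therefore replace these amplitudes by their moduli. For $\ell\ge2$ and $0\le k\le2\ell$, let $\Phi_\ell(k)$ be the normalized $k$-particle component of the resulting product over sites $1,\dots,\ell$. This component is nonzero, because the sites include a $u$ site. Set $\Phi_1(k)=|k\rangle$. Separating the last site gives

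$$
\Phi_\ell(k)=\sum_{n=0}^2c_\ell(k,n)\,\Phi_{\ell-1}(k-n)\otimes|n\rangle.
$$

The coefficients are nonnegative, their squares sum to one, and they vanish unless $0\le k-n\le2\ell-2$.

It suffices to construct unitaries $W_\ell$ on the first $\ell$ sites such that

$$
W_\ell|k\rangle_\ell=\sum_nc_\ell(k,n)\,|k-n\rangle_{\ell-1}\otimes|n\rangle
\quad\text{for all }k. \tag{13}
$$

Induction then gives $W_2W_3\cdots W_L|N\rangle_L=\Phi_L(N)$.

Let $|k-n;n,s\rangle$ be the string $|k-n\rangle_{\ell-1}$ with the occupation $n$ inserted at position $s$. For $0\le s\le\ell$, define

$$
\xi_s(k)=
\begin{cases}
|k\rangle_\ell,&k\ge2s,\\[2pt]
\sum_nc_\ell(k,n)\,|k-n;n,s\rangle,&k<2s.
\end{cases}
$$

Then $\xi_0(k)$ is the input of (13) and $\xi_\ell(k)$ is its output. We construct one gate that maps $\xi_{s-1}(k)$ to $\xi_s(k)$ for all $k$ at once. It acts on the window

$$
I_s=\{s-2,\dots,s+1\}\cap\{1,\dots,\ell\}.
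$$

Let $h=2\max(s-3,0)$ be the capacity of the sites to the left of $I_s$. First swap sites $s-1$ and $s$, omitting this step for $s=1$. There are three cases.

1. If $k\le2s-3$, the swap moves the inserted site one step and produces $\xi_s(k)$. The window holds $\max(n,k-h)\le2s-3-h$ atoms.
2. If $k\ge2s$, both swapped sites are full, and the state is already $\xi_s(k)$. The window holds at least $2s-h$ atoms.
3. If $k=2s-2$ or $2s-1$, both the swapped input and $\xi_s(k)$ are full to the left of $I_s$ and empty to its right, up to site $\ell$. On the window they are unit vectors with exactly $k-h$ atoms.

The two number sectors of case 3 occur in neither of the other cases. In each of them, choose a unitary of determinant one that maps the first vector to the second. This is possible because the sector has dimension at least two, except for $s=1$, $k=0$, where both vectors are the vacuum. In all other sectors use the identity. By Sec. C the resulting gate takes bounded time. The gates for $s=1,\dots,\ell$ compose to $W_\ell$.

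Finally, the sweeps can overlap in time. Execute gate $s$ of $W_\ell$ in layer $s+4(L-\ell)$. Gates in the same layer have positions differing by multiples of four, so their windows are disjoint. Overlapping gates have positions differing by at most three. If they belong to different sweeps, the gate with larger $\ell$ therefore comes first, as required.

All sweeps finish within $4L$ layers. The whole protocol has at most $6L+3$ layers, which proves (8).

### E. Creation through a single unit cell

Write $\Psi=\psi_C\otimes\Psi'$, where $C=\{1,2\}$. Under (9), the fidelity $F=\langle\Psi|\varrho|\Psi\rangle$ satisfies

$$
\dot F=\frac\gamma{81}\langle\Psi'|{\rm Tr}_C(Q\varrho Q)|\Psi'\rangle\ge0. \tag{14}
$$

Limit points of the time averages of $\varrho(t)$ are stationary. Since $F$ is monotone, it suffices to prove that $|\Psi\rangle\langle\Psi|$ is the only stationary state.

Let $\varrho$ be stationary, with support $\mathcal S$. The Kraus operators in (9) are $P$ and $|e\rangle\langle f|/9$, where $e$ runs over a basis of the cell and $f$ over a basis of $\psi_C^\perp$. For $\eta\in\ker\varrho$, the condition $\langle\eta|\dot\varrho|\eta\rangle=0$ shows that their adjoints preserve $\ker\varrho$. Then $\dot\varrho\,\eta=0$ shows that $\mathcal H$ does too. Hence $\mathcal S$ is invariant under $\mathcal H$ and the Kraus operators. In particular,

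$$
\mathcal S=(\psi_C\otimes\mathcal S_0)\oplus(\psi_C^\perp\otimes\mathcal S_1),
\qquad\mathcal S_1\subset\mathcal S_0.
$$

We first show that $\mathcal S_1=0$. This space is invariant under the partial matrix elements $\langle f|\mathcal H|f'\rangle$ with $f,f'\perp\psi_C$.

The identity and the eight operators $b_{j\sigma},b^\dagger_{j\sigma}$ with $j\in C$ remain linearly independent after compression by $Q$. Indeed, if a combination $O$ satisfies $QOQ=0$, then $O=PO+QOP$ has rank at most two. But a nonzero coefficient of any ladder operator gives $O$ a $27\times27$ block that is a nonzero multiple of the identity. So these coefficients vanish, and then so does that of the identity.

It follows that $\mathcal S_1$ is invariant under $b_{3\sigma}$, under $b_{3\sigma}^\dagger$, and under the Hamiltonian of the open chain $3,\dots,L$, separately. The ladder operators generate all matrices on site 3. Taking matrix elements of the open-chain Hamiltonian on site 3 then yields the ladder operators of site 4 and the Hamiltonian of the remaining sites. Repeating this step, we find that $\mathcal S_1$ is invariant under all operators. If it were nonzero, $\varrho$ would have full rank and (14) would be strictly positive. This contradicts stationarity, so $\mathcal S_1=0$.

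We now extend the order along the ring. Put $\psi_j=\psi_{j\uparrow}\otimes\psi_{j\downarrow}$. Suppose that, for some $2\le k<L$, every vector of $\mathcal S$ has the form $\psi_1\otimes\cdots\otimes\psi_k\otimes\zeta$. We have just shown this for $k=2$. Apply $\mathcal H$ to such a vector, followed by $Q_k=1-|\psi_k\rangle\langle\psi_k|$. The result vanishes because $\mathcal S$ is invariant. By (10) and $\Pi_k\psi_k=0$, this means

$$
\sum_\sigma J_\sigma\,\big(Q_kY_{k\sigma}\psi_k\big)\otimes
\big(X_{k+1,\sigma}-m_{k-1,\sigma}\big)\zeta=0.
$$

The two vectors $Q_kY_{k\sigma}\psi_k$ are orthogonal. They are nonzero, since $X_{k\sigma}$ and $Y_{k\sigma}$ generate all $3\times3$ matrices and so have no common eigenvector. Thus, for both species, $\zeta$ is an eigenvector of $X_{k+1,\sigma}$ with eigenvalue $m_{k-1,\sigma}=m_{k+1,\sigma}$. These single-site eigenvalues are simple, so site $k+1$ is in the state $\psi_{k+1}$. By induction, $\mathcal S$ is spanned by $\Psi$.

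### F. Higher dimensions and persistent currents

On a $d$-dimensional cubic lattice with periodic sides divisible by four, take $w_{\mathbf r}=i^{r_1+\dots+r_d}\sqrt x$. Equation (10) gives

$$
K_\sigma\Psi=\tfrac12\sum_{\mathbf r}\sum_{\mu=1}^d
\big(m_{\mathbf r+\mathbf e_\mu}-m_{\mathbf r-\mathbf e_\mu}\big)Y_{\mathbf r}\Psi.
$$

This vanishes for a checkerboard of $u$ and $v$ sites, so the first result holds in every dimension. For $d\ge2$ it also vanishes for any pattern that depends only on $r_1-r_2$. Giving the second species the complementary pattern yields exact striped eigenstates of any period that fits the lattice.

Equation (10) holds for every $M$. Take one species on a ring with $M=3$ and $x=1$. The eigenvectors of $b+b^\dagger$ have components

$$
\Big(1,\;m,\;\frac{m^2-1}{\sqrt2},\;\frac{m^3-3m}{\sqrt6}\Big),\qquad m^2=3\pm\sqrt6.
$$

Place the two positive eigenvalues $m_\pm$ on alternate sites. By (11) the product state is stationary. Its sublattice densities are $3/2\pm1/\sqrt6$, and $\langle b_j\rangle=i^jm_j/2$. Every bond then carries a current of magnitude $Jm_+m_-/2=\sqrt3J/2$, which flows without decay through a crystal at rest.
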